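# Large data and large equilibria for the Vlasov–Poisson system in a half-space with gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that small steady states of the Vlasov–Poisson system in a periodic half-space, with gravity and prescribed inflow, attract small Lipschitz solutions exponentially. We remove each of the two smallness assumptions. In the repulsive case, a small steady state attracts every solution with Gaussian tails, however large or rough, at an exponential rate independent of the solution. Steady states with decreasing isotropic inflow, and those with nearby anisotropic inflow, are exponentially stable at every amplitude in the repulsive case. In the attractive case this holds up to a sharp threshold, beyond which no steady state exists.

## 1. Introduction

Let $\Omega=\mathbb T^2\times(0,\infty)$ with $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, let $g>0$, and let $\Sigma_\mp=\{x_3=0,\ \pm v_3>0\}$. We study

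$$
\begin{gathered}
\partial_tF+v\cdot\nabla_xF-\nabla_x(gx_3+\phi)\cdot\nabla_vF=0,\qquad \Delta\phi=\eta\rho_F,\qquad \rho_F=\int_{\mathbb R^3} F\,dv,\\
\phi|_{x_3=0}=0,\qquad F|_{\Sigma_-}=G,\qquad F|_{t=0}=F_0,
\end{gathered}\tag{1}
$$

with $\phi$ bounded. The interaction is repulsive for $\eta=-1$ and attractive for $\eta=1$. For $z=(x,v)$ put

$$W=|v|^2+gx_3,\qquad N=\sqrt W,\qquad \|f\|_{(b)}=\|e^{bW}f\|_\infty .$$

We say that $f$ has *Gaussian tails* if $\|f\|_{(b)}<\infty$ for some $b>0$. The data $F_0,G$ are always nonnegative and measurable, with Gaussian tails.

A *solution* on $[0,T]$ is a function $F$ obtained from $F_0,G$ by transport along the characteristics of (1), with $\sup_{t\le T}\|F(t)\|_{(b)}<\infty$ for some $b>0$. A *steady state* is a time-independent solution. It is *regular* if it is locally Lipschitz in $\Omega\times\mathbb R^3$ and continuous up to $\Sigma_-$.

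### Previous results

To our knowledge, the best result for (1) is due to Kim [1]. Suppose that $G,\nabla G,F_0,\nabla F_0$ are small in Gaussian-weighted sup norms and that $F_0=G$ on $\Sigma_-$. Then, for either sign, there is a steady state and $F$ converges to it exponentially. The smallness ensures that $\|\nabla\phi(t)\|_\infty\le g/2$ at all times. The conditional stability criterion in [1] assumes this bound.

The same strong-gravity framework was extended to two relativistic species by Jin and Kim [2], and to Vlasov–Maxwell by Jang and Kim [3]. Perturbative results for plasma sheaths are in [4, 5], and for Vlasov–Poisson–Boltzmann in [6].

For large data in bounded domains, Ben Abdallah and Dolbeault [7] introduced a relative entropy for decreasing isotropic inflow. Without collisions, they identify the limit in one dimension under additional regularity assumptions, with no rate.

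### New results

**Theorem 1 (arbitrary initial data).** There is an absolute constant $c_0>0$ with the following property. Let $\eta=-1$ and $g,\beta>0$. Let $h$ be a regular steady state with inflow $G$ such that

$$h+\beta^{-1/2}|\nabla_vh|\le a\,e^{-\beta W},\qquad a\Big(1+\frac1{\beta g}\Big)\le c_0\,g\,\beta^{3/2}.\tag{2}$$

Then for **every** $F_0\ge0$ with Gaussian tails, (1) has a unique global solution, and there are $C,b>0$ such that

$$\|F(t)-h\|_{(b)}\le Ce^{-g\sqrt\beta\,t}\qquad(t\ge0).$$

Condition (2) has the same form as the conditions used in [1] to construct $h$. No smallness, continuity or compatibility is required of $F_0$.

Call $\mu\in C^2([0,\infty))$ a *decreasing profile* if $\mu\ge0$, $\mu'<0$ wherever $\mu>0$, and $\mu,\mu',\mu''$ decay exponentially. All Maxwellians and $\mu=0$ are examples. Put

$$p=\int_{\mathbb R^3}v_3^2\,\mu(|v|^2/2)\,dv.$$

**Theorem 2 (large steady states).** Let $\eta=\pm1$, $g,\beta>0$, and let $\mu$ be a decreasing profile with $2\eta p<g^2$. There are $\varepsilon_0,\lambda>0$ such that the following holds. Suppose $G=\mu(|v|^2/2)+G_1\ge0$, where $G_1$ is Lipschitz and

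$$|G_1|+|\nabla_{x_\parallel,v}G_1|\le\varepsilon e^{-\beta|v|^2},\qquad\varepsilon\le\varepsilon_0 .$$

Then there is a regular steady state $h$ with inflow $G$. For each $b>0$ there are $\delta,b',C>0$ such that, if $\|F_0-h\|_{(b)}\le\delta$, then (1) has a unique global solution and

$$\|F(t)-h\|_{(b')}\le Ce^{-\lambda t}\|F_0-h\|_{(b)} .$$

For $\eta=-1$ the size of $\mu$ is unrestricted. When $G_1=0$, the field at the wall is then $\sqrt{g^2+2p}-g$, which can be arbitrarily large compared with $g$. The case $\mu=0$ gives Kim's small-data conclusion for both signs, without his derivative and compatibility assumptions on $F_0$.

**Corollary 3.** Let $\eta=-1$ and $g,\beta>0$. If $G\ge0$ is Lipschitz and $\|e^{\beta|v|^2}(G+|\nabla G|)\|_\infty$ is small enough, depending only on $g,\beta$, then there is exactly one steady state, and every solution converges to it exponentially.

The restrictions in the attractive case are necessary.

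**Proposition 4.** Let $\eta=1$ and $G=\mu(|v|^2/2)$ for a decreasing profile $\mu$. If $2p>g^2$, there is no steady state. If $0<2p<g^2$, there are at least two, so Theorem 1 fails for $\eta=1$.

We do not treat the endpoint $2p=g^2$, or large perturbations of large steady states.

### Method and credit

Theorem 1 rests on a new $L^1$ Lyapunov functional for $F-h$ (Lemma 7). We combine it with a bound on the force along trajectories that is uniform in time (Lemma 9). That bound follows the method of Pfaffelmoser and Schaeffer [8, 9], in the form used by Pallard [10]; see [11] for the periodic case. The additional ingredient is a Diophantine count of repeated encounters on the torus.

Theorem 2 combines the classical energy–Casimir quadratic form with a unique continuation argument and a Paley–Wiener argument.

The use of flight times, the derivative bounds for the exit map, and the last contraction in §3.4 come from [1]. The uniqueness proof is in the spirit of Loeper [12].

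## 2. Preliminaries

We write $A\lesssim B$ for $A\le CB$.

### 2.1 The Green function

Let $d$ be the distance on $\mathbb T^2\times\mathbb R$. The distribution

$$\Gamma_0(x)=-\frac{|x_3|}2+\sum_{k\in\mathbb Z^2\setminus0}\frac{e^{-2\pi|k||x_3|}}{4\pi|k|}e^{2\pi ik\cdot x_\parallel}$$

solves $-\Delta\Gamma_0=\delta_0$. Hence it is smooth away from $0$ and differs from $1/(4\pi|x|)$ by a smooth function near $0$.

The Dirichlet Green function is $\Gamma(x,y)=\Gamma_0(x-y)-\Gamma_0(x-(y_\parallel,-y_3))$. It is symmetric and nonnegative, and it vanishes on the wall. For derivatives in either variable,

$$|\nabla\Gamma|\lesssim1+d^{-2},\qquad|\nabla^2\Gamma|\lesssim d^{-3}.\tag{3}$$

Also $|\nabla_x\Gamma|\lesssim e^{y_3-x_3}$ when $x_3\ge y_3+1$. We write $\Gamma\rho=\int\Gamma(\cdot,y)\rho(y)dy$, so that $\phi=-\eta\Gamma\rho_F$. Splitting the integrals according to $d$ gives

$$\sup_x\int_\Omega(1+d(x,y)^{-2})e^{-by_3}dy\lesssim1+b^{-1},\qquad \|\nabla\Gamma\rho\|_\infty\lesssim\|\rho\|_1+\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3}.\tag{4}$$

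Call a family of densities *admissible* if $|\rho|\le Ce^{-cx_3}$ uniformly. For such a family, $\Gamma\rho$ is bounded and $\nabla\Gamma\rho$ decays exponentially. Moreover $\nabla\Gamma\rho$ has modulus of continuity $C\omega$, where $\omega(r)=r(1+\log_+r^{-1})$.

These fields are therefore precompact in the Hölder space $\mathcal Y=C_b^{1/2}(\overline\Omega)$. Interpolating between $L^\infty$ and $C^{3/4}$ gives

$$\|\nabla\Gamma\rho\|_{\mathcal Y}\lesssim\|\rho\|_1^{1/9}.\tag{5}$$

For real admissible $\rho$ of any sign, integration by parts gives

$$\int\rho\,\Gamma\rho=\int|\nabla\Gamma\rho|^2,\qquad \int\rho\,\partial_3\Gamma\rho=\frac12\int_{x_3=0}|\partial_3\Gamma\rho|^2\ge\frac12\Big(\int\rho\Big)^2.\tag{6}$$

### 2.2 Characteristics

Extend each field below the wall by $E(x)=E(x^+)$, where $x^+=(x_\parallel,\max(x_3,0))$. By Osgood's criterion, a bounded log-Lipschitz field has a unique flow, and this flow preserves phase-space volume. A *characteristic* is a maximal piece of a trajectory inside $\Omega$.

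A trajectory tangent to the wall during a time interval of length $\delta$ starts that interval in $\{|x_3|\lesssim\delta^2,\ |v_3|\lesssim\delta\}$. Such trajectories therefore form a null set.

We use Liouville's formula, which follows from the smooth case by mollifying the field. For $t\ge t_0$, the measure $F(t)\,dz$ is the image under the flow of

$$d\nu=F(t_0)\,dz+G\,v_3\,dx_\parallel\,dv\,ds\big|_{(t_0,t)\times\Sigma_-},\tag{7}$$

restricted to the characteristics that have not yet left.

In particular, the continuity equation holds against $C^1_b$ functions vanishing on the wall. By the compactness in §2.1, $t\mapsto\nabla\Gamma\rho_{F(t)}$ is then continuous in $\mathcal Y$. Its modulus of continuity depends only on the Gaussian bound for $F$.

**Lemma 5.** Suppose that $g+\partial_3\phi>0$ on the wall at $t=0$. Then (1) has a unique local solution. It continues uniquely as long as $\|\nabla\phi\|_\infty$ stays bounded and $g+\partial_3\phi$ stays bounded below by a positive constant on the wall.

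For $\eta=-1$ the wall condition always holds, since $\phi\ge0$.

*Proof.* Let $E_1,E_2$ be fields of admissible families, with $g+E_{i,3}>0$ on the wall. Transport the data by $E_i$, and let $\widetilde E_i$ be the field generated by the result. Let $D(t)$ be the supremum, up to time $t$, of $|X_1-X_2|$ over pairs of extended trajectories with the same starting point.

A particle that has left never returns, so

$$\widetilde E_i(t,x)=-\eta\int\nabla_x\Gamma(x,X_i(t)^+)\,d\nu .$$

Where $d(x,X_1^+)\le2D$, each integral is $O(D)$, because the densities are bounded. Elsewhere the difference of the integrands vanishes unless some $X_i\in\Omega$, and it is $\lesssim D\,d(x,X_i^+)^{-3}$ for both $i$. Hence, on bounded time intervals,

$$\|\widetilde E_1-\widetilde E_2\|_\infty\lesssim\omega(D),\qquad D(t)\lesssim\int_0^t\big(\omega(D)+\|E_1-E_2\|_\infty\big)ds.\tag{8}$$

For any solution, the wall condition persists for a short time by continuity. Thus (8) and Osgood's lemma give uniqueness.

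For existence, iterate $E_{n+1}=\widetilde E_n$, starting from the initial field. If $T\le1$ and $T(g+\|E_n\|_\infty)\le1$, then along a characteristic $W$ is at most twice its starting value plus a constant depending on $g$. This gives a Gaussian bound independent of $n$. For small $T$, the iterates are therefore uniformly bounded and equicontinuous in time, and they satisfy the wall condition uniformly.

Let $D_{n,k}$ compare two iterates. By (8), $D_\infty=\limsup_{n,k\to\infty}D_{n,k}$ satisfies $D_\infty\lesssim\int_0^t\omega(D_\infty)$, so $D_\infty=0$. The fields converge uniformly, and (8) shows that the limit is a fixed point.

Finally, a bounded field on $[0,T)$ gives a uniform Gaussian bound on $[0,T)$. The construction can then be restarted with a uniform time step. ∎

**Lemma 6.** Let $Z=(X,V)$ be a trajectory in $\overline\Omega$ on an interval $J$, with $\ddot X=A_1+A_2$. Suppose that $A_{1,3}\le-\gamma<0$, that $|A_1|\le B$, and that $\int_{J'}|A_2|\le\gamma|J'|/2+K$ on every subinterval $J'$. Then for all $s,s'\in J$,

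$$g|s-s'|+N(Z(s'))\le C\big(N(Z(s))+K\big),\qquad C=C(\gamma/g,B/g).$$

*Proof.* Put $\tau=|s-s'|$. Integrating twice gives

$$0\le X_3(s')\le X_3(s)+(|V(s)|+K)\tau-\gamma\tau^2/4 .$$

This bounds $\tau$, and then $X_3(s')$. Also $|V(s')|\le|V(s)|+(B+\gamma/2)\tau+K$. ∎

Let $h$ be a regular steady state with potential $\Phi$, and put $f=F-h$ and $\Psi=\phi-\Phi$. Along almost every characteristic of $F$,

$$\frac d{ds}f(s,Z(s))=(\nabla\Psi\cdot\nabla_vh)(s,Z(s)),\qquad f|_{\Sigma_-}=0.\tag{9}$$

## 3. Proof of Theorem 1

Let $F$ be a solution on $[0,T]$. Put $U=gx_3+\Phi\ge0$ and $m(t)=\|f(t)\|_1$. By (2) and (4), $\|\nabla\Phi\|_\infty\le g/2$ when $c_0$ is small. In particular $\partial_3U\ge g/2$.

### 3.1 A Lyapunov functional

Let $\kappa=\beta^{-1/2}$ and

$$q=\kappa^2+\kappa v_3+\tfrac12|v|^2+U,\qquad \mathcal L=\int q|f|\,dz+\frac12\int|\nabla\Psi|^2dx .$$

Then $|v|^2/4\le q\lesssim\kappa^2+W$.

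**Lemma 7.** For $0\le t\le T$,

$$\mathcal L(t)+\frac{\kappa g}4\int_0^tm\,ds\le\mathcal L(0).$$

*Proof.* Along characteristics, $\dot q=-\kappa\,\partial_3U-(v+\kappa e_3)\cdot\nabla\Psi$.

Test the continuity equation for $f$ on $[s,t]$ with $(\Psi(s)+\Psi(t))/2$, and let $s\to t$. By (6) and the symmetry of $\Gamma$,

$$\frac d{dt}\frac12\int|\nabla\Psi|^2=\int f\,v\cdot\nabla\Psi .$$

Now use (9) and drop the nonnegative outflow of $q|f|$. In the time-integrated sense,

$$\dot{\mathcal L}\le-\frac{\kappa g}2m-\int|f|(v+\kappa e_3)\cdot\nabla\Psi+\int f\,v\cdot\nabla\Psi+\int q|\nabla\Psi||\nabla_vh| .$$

Write $|f|=f+2f_-$. Since $F\ge0$, we have $0\le f_-\le h$. Thus

$$\dot{\mathcal L}\le-\frac{\kappa g}2m-\kappa\int\rho_f\,\partial_3\Psi\,dx+\int|\nabla\Psi|\big(q|\nabla_vh|+2|v+\kappa e_3|h\big)dz.$$

The middle term is nonpositive by (6). By (2)–(4) and Fubini, the last term is at most

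$$Ca\beta^{-2}\int|\nabla\Psi|e^{-\beta gx_3/2}dx\le Ca\beta^{-2}\Big(1+\frac1{\beta g}\Big)m\le Cc_0\kappa g\,m,$$

with absolute constants. Take $c_0$ small. ∎

In the rest of this section, constants may depend on $g,h,F_0$, but **not on $T$**. We now know that

$$\|F(t)\|_\infty+\int|v|^2F(t)\,dz+\int_0^Tm\,ds\le C.\tag{10}$$

### 3.2 Close encounters

**Lemma 8.** Let $D\ge2$, and let $I\subset[0,T]$ be an interval with $|I|\le D$. Suppose that the velocity of every characteristic varies by at most $D/2$ during $I$. If $(X_*,V_*)$ is a characteristic on an interval $I_*\subset I$, then for $0<r\le D^{-30}$,

$$\int_{I_*}\int_{d(x,X_*(s))\le r}F(s,z)\,dz\,ds\le CD^{1/2}r^2 .$$

*Proof.* Put $\sigma=r^{-1/15}\ge D^2$ and $R_0=D^{-1/6}\sigma^5\ge2D$, so that $R_0^3=D^{-1/2}r^{-1}$. Let $\mathbb L=\mathbb Z^2\times\{0\}$.

At time $s$, write $u=v-V_*(s)$. Call $v$ *exceptional* if one of the following holds:

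- $|v|\le R_0$ or $|u|\le R_0$;
- $|u_3|\le2D$ and $|v|\le\sigma^7$;
- $|u_3|\le2D$, $|v|\le\sigma^8$, and $|k\cdot u|\le2D|k|$ for some $k\in\mathbb L$ with $0<|k|\le2\sigma^2$.

The exceptional velocities have volume

$$\lesssim R_0^3+D\sigma^{14}+D^2\sigma^{12}\lesssim D^{-1/2}r^{-1}.$$

Since $F$ is bounded, they contribute $\lesssim|I|\,r^3D^{-1/2}r^{-1}\le D^{1/2}r^2$.

Next consider a characteristic $(X,V)$ whose velocity is not exceptional at some time in $I_*$. Let $v,u$ denote the values at that time. Lift $y=X-X_*$ to $\mathbb R^3$ on the subinterval of $I_*$ where both characteristics exist. There $|\dot y-u|\le D\le|u|/2$.

Let $\tau$ be the total time that $y$ spends within distance $r$ of $\mathbb L$. We claim that

$$\tau\lesssim D^{1/2}r^2|v|^2.\tag{11}$$

The component of $y$ along $u$ increases at speed at least $|u|/2$. So $y$ spends time at most $4r/|u|$ in each ball of radius $r$. On a time interval of length $\ell$ it meets $\lesssim1+|u|\ell$ of the balls centred on $\mathbb L$. That interval therefore contributes to $\tau$ at most

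$$C\big(r/|u|+r\ell\big).\tag{12}$$

Note that $r/|u|\le r|v|^2/R_0^3=D^{1/2}r^2|v|^2$. There are three cases.

*Case 1: $|u_3|>2D$.* Then $|\dot y_3|\ge2$, so $\{|y_3|\le r\}$ is an interval of length at most $r$. By (12), $\tau\lesssim r/|u|+r^2$, which gives (11).

*Case 2: $|v|>\sigma^8$.* Apply (12) with $\ell\le D$, and use $rD=r^2D\sigma^{15}\le r^2|v|^2$.

*Case 3: $|u_3|\le2D$ and $\sigma^7<|v|\le\sigma^8$.* Apply Dirichlet's approximation theorem to the ratio of the smaller horizontal component of $u$ to the larger one. It gives $k\in\mathbb L$ with

$$0<|k|\le2\sigma^2,\qquad|k\cdot u|\le|u|\sigma^{-2}.$$

Since $v$ is not exceptional, $|k\cdot u|>2D|k|$. Hence $k\cdot y$ is monotone, with speed between $|k\cdot u|/2$ and $2|k\cdot u|$.

When $y$ is within $r$ of $\mathbb L$, the number $k\cdot y$ is within $|k|r<1/2$ of an integer. This happens on $\lesssim1+D|k\cdot u|$ intervals, each of length at most $4|k|r/|k\cdot u|$. Applying (12) to each gives

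$$\tau\lesssim(1+D|k\cdot u|)\Big(\frac r{|u|}+\frac{|k|r^2}{|k\cdot u|}\Big)\lesssim\frac r{|u|}+r^2\big(1+D\sigma^{13}+D\sigma^2\big).$$

Since $D\sigma^{13}\le\sigma^{14}<|v|^2$, (11) follows.

Let $v_0$ be the velocity of this characteristic at $t_0=\inf I$, or at its entry time if that is later. Then $|v|\le2|v_0|$ and $|v_0|\ge D$. By (7) and (11), the non-exceptional velocities contribute at most

$$CD^{1/2}r^2\Big(\int|v|^2F(t_0)\,dz+D\int_{\Sigma_-\cap\{|v|\ge D\}}|v|^3G\Big)\le CD^{1/2}r^2 .$$

The last inequality uses (10) and $\int_{\Sigma_-}|v|^4G<\infty$. ∎

### 3.3 The force along a characteristic

Let $\Lambda=\log\big(e+\sup_{t\le T}\|\rho_F(t)\|_\infty\big)$.

**Lemma 9.** For every characteristic on an interval $J\subset[0,T]$,

$$\int_J|\nabla\Psi(s,X(s))|\,ds\le\frac g4|J|+C\Lambda^{120}.$$

*Proof.* For an interval $I$, let $Q(I)$ be the supremum of $\int_{I_*}|\nabla\Psi(s,X_*(s))|ds$ over all characteristics on subintervals $I_*\subset I$. The function $Q$ is monotone and subadditive. It is continuous in the endpoints, because $\nabla\Psi$ is bounded on $[0,T]$.

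Let $M=C_1\Lambda^2$, with $C_1\ge1$ to be chosen. Suppose that

$$|I|\le4M/g,\qquad Q(I)=M.\tag{13}$$

Velocities then vary by at most $2g|I|+M\le9M$ during $I$. So Lemma 8 applies with $D=(18+4/g)M$.

By (3), $|\nabla\Psi(s,X_*)|\lesssim\int(1+d^{-2})|f|\,dz$, where $d=d(x,X_*(s))$. We integrate this over $I_*$. The region $d>D^{-30}$ contributes $\lesssim D^{60}\int_Im$. On $d\le D^{-30}$ we use $|f|\le F+h$:

- The part with $h$ contributes $\lesssim|I|D^{-30}\le1$.
- The part with $F$ on $d\le e^{-\Lambda}D^{-30}$ contributes $\lesssim1$, since $\rho_F\le e^\Lambda$.
- The rest is covered by $O(\Lambda)$ dyadic shells. By Lemma 8, each contributes $\lesssim D^{1/2}$.

Thus

$$M\le C\Lambda M^{1/2}+CM^{60}\int_Im,$$

with $C$ independent of $C_1$. Choose $C_1$ so that the first term is at most $M/2$. Then (13) implies $\int_Im\ge cM^{-59}$. By (10), any family of non-overlapping intervals satisfying (13) has at most $CM^{59}$ members.

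Divide $J$ into at most $1+g|J|/(4M)$ pieces of length at most $4M/g$. Divide each piece into consecutive intervals with $Q=M$, followed by one interval with $Q\le M$. Summing gives

$$Q(J)\le g|J|/4+M+CM^{60}.\qquad∎$$

### 3.4 Conclusion

Apply Lemma 6 with $A_1=-\nabla U$, $A_2=-\nabla\Psi$, $\gamma=g/2$, $B=2g$ and $K=C\Lambda^{120}$. Tracing each characteristic back to its start gives

$$F(t,z)\le C\exp\big(-c\,(N(z)/C-K)_+^2\big).$$

Hence $\rho_F\le C(1+K)^3$, that is, $e^\Lambda\le C\Lambda^{360}$. So $\Lambda$ and $K$ are bounded independently of $T$. By Lemma 5 the solution is global, and $\sup_{t\ge0}\|F(t)\|_{(b_1)}<\infty$ for some $b_1>0$.

By (9) and (4), $m(t)\le m(s)+C\int_s^tm$ for $s\le t$. Averaging over $s\in[t-1,t]$ and using (10) shows that $m(t)\to0$. By (4), there is then $t_0$ such that $\|\nabla\Psi(t)\|_\infty\le g/4$ for $t\ge t_0$.

After time $t_0$, Lemma 6 holds with $K=0$ and absolute constants. Put $\lambda=g\sqrt\beta$ and

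$$Y(t)=\sup_{t_0\le s\le t}e^{\lambda s}\|\nabla\Psi(s)\|_\infty.$$

Integrate (9) backward from $(t,z)$ until time $t_0$ or the wall. This takes time $\lesssim N(z)/g$, and $W(Z(s))\gtrsim W(z)$ throughout. Therefore

$$e^{\lambda t}|f(t,z)|\le C'e^{-b_2W}+C\frac ag\,\sqrt\beta N\,e^{C\sqrt\beta N-c\beta N^2}Y(t)\le C'e^{-b_2W}+C\frac ag\,e^{-c\beta W/2}Y(t).\tag{14}$$

Here $C',b_2>0$ depend on the solution, while $C,c$ are absolute. By (4) and (2), $Y(t)\le C''+Cc_0Y(t)$. For small $c_0$, $Y$ is bounded, and (14) proves Theorem 1. ∎

## 4. Proof of Theorem 2

Constants now depend only on $g,\mu,\beta$, unless indicated.

### 4.1 The isotropic equilibrium

Define

$$R(s)=\int\mu(|v|^2/2+s)\,dv,\qquad P(s)=\int v_3^2\,\mu(|v|^2/2+s)\,dv.$$

Then $P'=-R$ and $P(0)=p$. Let $U(x_3)$ solve

$$U'=\sqrt{g^2-2\eta P(U)},\qquad U(0)=0 .$$

We have $U'\ge\gamma:=\min\big(g,\sqrt{g^2-2\eta p}\big)>0$ and $U''=\eta R(U)$. Also $U'\to g$ exponentially. So, with $H=|v|^2/2+U$, the function $h_\mu=\mu(H)$ is a steady state with potential $U-gx_3$.

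Put $\alpha=-\mu'(H)\ge0$ and $n=\int\alpha\,dv=-R'(U)$. Then $U'''=-\eta nU'$. Jacobi's ground-state substitution gives

$$\int|\nabla\psi|^2-\eta\int n|\psi|^2=\int(U')^2\,|\nabla(\psi/U')|^2>0\tag{15}$$

for every nonzero $\psi$ that vanishes on the wall and has exponentially decaying gradient.

### 4.2 The steady state with inflow $G$

Let $\mathcal X$ be the space of $\psi\in C^2_b(\overline\Omega)$ vanishing on the wall. For $\|\psi\|_{\mathcal X}\le\gamma/2$, consider motion in the static potential $U+\psi$. Let $t_b(z)\lesssim N(z)$ be the backward exit time and $z_b=(x_b,v_b)$ the exit point.

Since $0<x_3\le v_{b,3}t_b-\gamma t_b^2/4$,

$$v_{b,3}\ge\max\big(\gamma t_b/4,\ \sqrt{\gamma x_3}\big).$$

So $z_b$ is $C^1$ in $\Omega\times\mathbb R^3$, and $\nabla t_b=(\nabla X_3)(-t_b)/v_{b,3}$. Gronwall's inequality gives $|\nabla_zZ(-s)|\lesssim e^{Cs}$ and $|\nabla_vX(-s)|\lesssim se^{Cs}$. Hence

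$$|\nabla_vz_b|\lesssim e^{CN},\qquad|\nabla_xz_b|\lesssim e^{CN}\big(1+x_3^{-1/2}\big).\tag{16}$$

Conservation of energy gives $|v_b|^2/2=H+\psi\gtrsim W$. The transported inflow is therefore

$$h_\psi=G(z_b)=\mu(H+\psi)+G_1(z_b).$$

It is locally Lipschitz and continuous up to $\Sigma_-$. It is a steady state provided that

$$\psi-A\psi=-\eta\Gamma(\vartheta_\psi+r_\psi),\tag{17}$$

where

$$A\psi=\eta\Gamma(n\psi),\qquad\vartheta_\psi=R(U+\psi)-R(U)+n\psi,\qquad r_\psi=\int G_1(z_b)\,dv .$$

For a small fixed $c>0$, put $\|\rho\|_*=\|e^{cx_3}\rho\|_\infty+\|\rho\|_{C^{1/2}}$. By (16), $|\nabla r_\psi|\lesssim\varepsilon(1+x_3^{-1/2})$, so $\|r_\psi\|_*\lesssim\varepsilon$. Also $|\vartheta_\psi|\lesssim e^{-cx_3}\|\psi\|_{\mathcal X}^2$ and $|\nabla\vartheta_\psi|\lesssim\|\psi\|_{\mathcal X}$, so $\|\vartheta_\psi\|_*\lesssim\|\psi\|_{\mathcal X}^{3/2}$.

By Schauder estimates and the decay in §2.1, $\Gamma$ maps $\|\cdot\|_*$-bounded sets to precompact subsets of $\mathcal X$. Thus $A$ is compact. By (15), $I-A$ is injective, hence invertible.

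For small $\varepsilon$, the map $\psi\mapsto-\eta(I-A)^{-1}\Gamma(\vartheta_\psi+r_\psi)$ therefore sends a ball of radius $C\varepsilon$ into a precompact subset of itself. It is continuous by dominated convergence and this compactness, since transversal exit points depend continuously on $\psi$.

Schauder's fixed point theorem gives a solution of (17). The regular steady state $h=h_\psi$ satisfies

$$\|\nabla\psi\|_\infty\lesssim\varepsilon,\qquad|h-h_\mu|+|\nabla_v(h-h_\mu)|\lesssim\varepsilon e^{-cW}.\tag{18}$$

### 4.3 The linear response

Let $Z_\mu$ be the extended flow of the potential $U$. For a complex vector field $E\in\mathcal Y$ and $\tau\ge0$, define

$$\Theta_E=\mathbf 1_{x_3>0}\,E\cdot\nabla_vh_\mu,\qquad \mathcal K(\tau)E=-\eta\nabla\Gamma\int\Theta_E\big(Z_\mu(-\tau;\cdot,v)\big)\,dv .$$

The height is concave along the extended flow, so the integrand vanishes for $\tau\ge t_b$. By Lemma 6 it is $O(e^{-c\tau^2-cW}\|E\|_{\mathcal Y})$. Hence $\|\mathcal K(\tau)\|\lesssim e^{-c\tau^2}$ as an operator on $\mathcal Y$.

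If $r\le1$, $|x'-x|\le r(1+|v|)$ and $|v'-v|\le r$, then

$$|\Theta_E(z')-\Theta_E(z)|\lesssim\|E\|_{\mathcal Y}\,e^{-c(|v|^2+|x_3|)}\big(r^{1/2}+\mathbf 1_{|x_3|\le r(1+|v|)}\big).\tag{19}$$

The right side has integral $\lesssim r^{1/2}\|E\|_{\mathcal Y}$. Volume preservation and (5) then give $\|\mathcal K(\tau)-\mathcal K(\tau')\|\lesssim|\tau-\tau'|^{1/18}$.

The Laplace transform $\widehat{\mathcal K}(\zeta)=\int_0^\infty e^{-\zeta\tau}\mathcal K(\tau)\,d\tau$ is entire. Its values are compact operators by §2.1.

**Lemma 10.** The operator $I-\widehat{\mathcal K}(\zeta)$ is invertible for $\operatorname{Re}\zeta\ge0$.

*Proof.* By compactness, it suffices to exclude $E=\widehat{\mathcal K}(\zeta)E$ with $E\ne0$. Let $\mathcal T=v\cdot\nabla_x-U'\partial_{v_3}$. Such an $E$ equals $\nabla\Psi$, where

$$\Psi=-\eta\Gamma\rho\neq0,\qquad\rho=-\int\alpha u\,dv,\qquad u(z)=\int_0^{t_b}e^{-\zeta s}(\mathcal T\Psi)(Z_\mu(-s;z))\,ds .$$

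The function $u$ is continuous, has polynomial growth, and is $C^1$ along characteristics. With $w=u-\Psi$,

$$\zeta u+\mathcal Tw=0,\qquad w|_{\Sigma_-}=0.\tag{20}$$

*Step 1: energy.* Since $\int\alpha u\overline\Psi=\eta\int|\nabla\Psi|^2$,

$$S:=\int\alpha u\overline w=\int\alpha|u|^2-\eta\int|\nabla\Psi|^2.$$

We have $S>0$. This is clear for $\eta=-1$. For $\eta=1$ it follows from Cauchy–Schwarz and (15):

$$\Big(\int|\nabla\Psi|^2\Big)^2\le\int\alpha|u|^2\int n|\Psi|^2<\int\alpha|u|^2\int|\nabla\Psi|^2 .$$

Multiply (20) by $\alpha\overline w$, integrate, and use $\mathcal T\alpha=0$:

$$S\operatorname{Re}\zeta+\frac12\int_{\Sigma_+}\alpha|w|^2|v_3|=0 .$$

So $\operatorname{Re}\zeta=0$ and $\alpha w=0$ on $\Sigma_+$.

We show that $\alpha w\equiv0$, which contradicts $S>0$. For $\zeta=0$ this is immediate from (20). Assume $\zeta\ne0$, and rewrite (20) as $\zeta w+\mathcal Tw=-\zeta\Psi$.

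*Step 2: nonzero horizontal modes.* The set $\{\alpha>0\}$ equals $\{H<s_0\}$ for some $s_0\in(0,\infty]$. Consider a characteristic entering at $(x_\parallel,0,v)$ with $|v|^2/2<s_0$. Its height $X_3(s)$ and its lifetime $t_f$ depend only on $v_3$.

Since $w$ vanishes at both ends,

$$\int_0^{t_f}e^{\zeta s}\,\Psi(x_\parallel+sv_\parallel,X_3(s))\,ds=0.$$

The horizontal Fourier coefficients of $\Psi$ therefore satisfy

$$\int_0^{t_f}e^{(\zeta+2\pi ik\cdot v_\parallel)s}\,\Psi_k(X_3(s))\,ds=0 .$$

For $k\ne0$, vary $v_\parallel$. The Fourier transform of $\mathbf 1_{[0,t_f]}\Psi_k(X_3)$ is entire and vanishes on an interval, so it vanishes identically. Varying $v_3$ gives $\Psi_k=0$ on $\{U<s_0\}$.

Hence $\alpha u$ is independent of $x_\parallel$. So are $\rho$ and $\Psi$.

*Step 3: the zero mode.* Let $j(x_3)=\int\alpha v_3w\,dv$. Integrating (20) against $\alpha\,dv$ gives $j'=\zeta\rho=\zeta\eta\Psi''$. By decay at infinity, $j=\zeta\eta\Psi'$.

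For $M>0$, let $\|\cdot\|_M$ be the norm of $L^2(e^{-Mx_3}dx_3)$. Since $\Psi(0)=0$, integration by parts gives $\|\Psi\|_M\le2M^{-1}\|\Psi'\|_M$.

Now integrate $\alpha\,\mathcal T(v_3e^{-Mx_3}|w|^2)$. The boundary terms vanish, and $\mathcal T|w|^2=-2\operatorname{Re}(\zeta\Psi\overline w)$. Thus

$$
\begin{aligned}
\int\alpha(Mv_3^2+U')|w|^2e^{-Mx_3}&=-2\operatorname{Re}\int\zeta\Psi\overline j\,e^{-Mx_3}dx_3\\
&\le\frac4M\|j\|_M^2\le\frac{4\|n\|_\infty}M\int\alpha v_3^2|w|^2e^{-Mx_3}.
\end{aligned}
$$

Take $M^2\ge4\|n\|_\infty$. Since $U'>0$, we get $\alpha w\equiv0$. ∎

We now construct the resolvent kernel. Hölder continuity and Gaussian decay of $\mathcal K$ give

$$\|\widehat{\mathcal K}(\zeta)\|\lesssim(1+|\zeta|)^{-1/36}\qquad(\operatorname{Re}\zeta\ge-1).$$

With Lemma 10, this shows that $(I-\widehat{\mathcal K})^{-1}$ is bounded and holomorphic on $\operatorname{Re}\zeta\ge-2\lambda$ for some $\lambda>0$. Write

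$$(I-\widehat{\mathcal K})^{-1}=I+\widehat{\mathcal K}+\dots+\widehat{\mathcal K}^{71}+\widehat{\mathcal K}^{72}(I-\widehat{\mathcal K})^{-1}.$$

The last term is $O((1+|\zeta|)^{-2})$. By shifting the contour, its inverse Laplace transform vanishes for $t<0$ and is $O(e^{-2\lambda t})$. The convolution powers of $\mathcal K$ obey the same bound. Hence $I-\mathcal K*$ has an inverse $I+\mathcal R*$ with $\|\mathcal R(t)\|\lesssim e^{-2\lambda t}$.

Consequently, for every $T$ and every $E\in C([0,T];\mathcal Y)$,

$$\sup_{t\le T}e^{\lambda t}\|E(t)\|_{\mathcal Y}\le C\sup_{t\le T}e^{\lambda t}\|(E-\mathcal K*E)(t)\|_{\mathcal Y}.\tag{21}$$

### 4.4 Nonlinear stability

Let $\theta\le\min(1,\gamma/2)$ be a small number, fixed below. Choose $\varepsilon_0\le\theta$ so that $\|\nabla\psi\|_\infty\le\theta/2$ in (18). Put $f=F-h$ and $E=\nabla\Psi$.

Suppose that $\|E(t)\|_\infty\le\theta/2$ on $[0,T]$. Then the total force differs from $-U'e_3$ by at most $\theta$. So Lemma 6 applies with $K=0$, and heights are concave along the extended flow $Z(s)=Z(s;t,z)$. By (9),

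$$f(t,z)=\mathbf 1_{X_3(0)>0}\,f(0,Z(0))+\int_0^t\mathbf 1_{X_3(s)>0}\,(E(s)\cdot\nabla_vh)(Z(s))\,ds.\tag{22}$$

We compare the field generated by (22) with $\mathcal K*E$. Write $\tau=t-s$.

By Lemma 6, the field of the first term has $\mathcal Y$-norm at most $C_be^{-\lambda t}\|f(0)\|_{(b)}$. By (18), replacing $h$ by $h_\mu$ changes the field of the integrand by $O(\theta e^{-c\tau^2}\|E(s)\|_{\mathcal Y})$.

It remains to estimate

$$\Theta_{E(s)}(Z(t-\tau;t,z))-\Theta_{E(s)}(Z_\mu(-\tau;z)).\tag{23}$$

Since $U'$ is Lipschitz, the two flows differ by at most $r=C\theta e^{C\tau}$. By (19) and volume preservation, (23) has $L^1_z$-norm $\lesssim r^{1/2}\|E(s)\|_{\mathcal Y}$. For $r>1$ this bound follows from volume preservation alone.

By Lemma 6, (23) is also $O(e^{-c\tau^2-cW}\|E(s)\|_{\mathcal Y})$ pointwise. So, by (5), its field has $\mathcal Y$-norm

$$\lesssim\min\big(r^{1/18},e^{-c\tau^2}\big)\|E(s)\|_{\mathcal Y}\lesssim\theta^{1/36}e^{-c'\tau^2}\|E(s)\|_{\mathcal Y}.$$

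With $Y=\sup_{t\le T}e^{\lambda t}\|E(t)\|_{\mathcal Y}$, estimate (21) now gives

$$Y\le C_b\|f(0)\|_{(b)}+C\theta^{1/36}Y,$$

where $C$ is independent of $b,\theta,T$. Fix $\theta$ so that $C\theta^{1/36}\le1/2$. Then $Y\le2C_b\|f(0)\|_{(b)}$.

For small $\delta$ this improves the assumed bound to $\|E\|_\infty\le\theta/4$. Continuity in time and Lemma 5 give a unique global solution satisfying the same estimate.

Finally, (22) and Lemma 6 give

$$|f(t,z)|\le C_b\,e^{-\lambda t-b'W}\big(\|f(0)\|_{(b)}+Y\big).$$

This proves Theorem 2. ∎

*Proof of Corollary 3.* Take $\mu=0$ in §4.2. By (18), for small $\varepsilon$ the steady state satisfies (2), with the exponent $c$ of (18) in place of $\beta$. Apply Theorem 1. Any other steady state is itself a solution, so it converges to $h$ and therefore equals $h$. ∎

## 5. Proof of Proposition 4

**Nonexistence.** Let $h$ be a steady state with density $\rho$, mass $M$ and potential $\Phi=-\Gamma\rho$. The energy $|v|^2/2+gx_3+\Phi$ is conserved along characteristics, and its sublevel sets have finite volume.

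By Liouville's formula, almost every entering characteristic leaves, and almost every leaving characteristic has entered. Hence $h=\mu(|v|^2/2)$ on both $\Sigma_-$ and $\Sigma_+$. The balance of vertical momentum and (6) give

$$p=\int\rho\,(g+\partial_3\Phi)\,dx\le gM-\frac{M^2}2\le\frac{g^2}2 .$$

So no steady state exists when $2p>g^2$.

**Nonuniqueness.** Let $0<2p<g^2$. Extend $\mu$ to negative arguments by the constant $\mu(0)$, and solve

$$\widetilde U''=R(\widetilde U),\qquad\widetilde U(0)=0,\qquad\widetilde U'(0)=-\sqrt{g^2-2p}.$$

Then $(\widetilde U')^2+2P(\widetilde U)=g^2$. The function $\widetilde U$ is convex, and $\widetilde U''\ge R(0)>0$ while $\widetilde U\le0$. So $\widetilde U\to\infty$ and $\widetilde U'\to g$ exponentially.

Hence $\mu(|v|^2/2+\widetilde U)$ is a steady state with inflow $G$. Its mass is $g+\sqrt{g^2-2p}$, whereas $h_\mu$ has mass $g-\sqrt{g^2-2p}$. ∎
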